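\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\title{Non-linear Pattern Matching and Congruence Closure\\ on Compressed Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Straight-line tree grammars can be exponentially smaller than dags, but they do not give each distinct subtree its own identifier. We study two basic tasks that rely on such identifiers, and solve both in deterministic polynomial time. The first is to locate patterns with repeated variables in a tree, where the tree and the patterns are all given by grammars. We compute a grammar for the tree in which every node is marked with the patterns that match there. The previous algorithm for finding even one match was exponential in the number of repeated variables. Our proof rests on a combinatorial bound: a string with a grammar of size $g$ has only $O(mg^2)$ distinct factors in any vector space of dimension $m$. The second task is congruence closure. We show that the word problem for ground equations remains in polynomial time when both the equations and the query are given by grammars.
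\end{abstract}

\section{Introduction}

The minimal dag of a tree stores each distinct subtree once. Besides saving space, this turns the comparison of two subtrees into the comparison of two identifiers. Straight-line tree grammars (\emph{SLT grammars}) also share repeated inner parts of a tree, and can be exponentially smaller than the dag. The price is that the identifiers are lost. This trade-off is a theme of the work of Bousquet-M\'elou, Lohrey, Maneth, and Noeth~\cite{BLMN}, who introduce formalisms between dags and grammars that keep subtree equality checks cheap.

A single equality check on a grammar is now well understood. It takes polynomial time~\cite{BLM08}, and constant time during a traversal after polynomial preprocessing~\cite{LMR}. The algorithms for which dags are commonly used, however, compare subtrees everywhere in the tree. On a grammar this amounts to exponentially many checks. We consider two central algorithms of this kind, and show that neither needs to pay for these checks.

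\medskip\noindent
{\bf Non-linear pattern matching.}\quad
A \emph{pattern} is a tree in which some leaves are variables. It \emph{matches} at a node if the subtree at that node is obtained by substituting trees for the variables. A variable that occurs several times forces several subtrees to be equal. In a compressed pattern it may occur exponentially often.

Let the pattern and the tree be given by grammars of total size $n$. Gasc\'on, Godoy, and Schmidt-Schau{\ss}~\cite{GGS} test in polynomial time whether the pattern matches at the root. Hence the question whether it matches somewhere, known as \emph{compressed submatching}, is in NP. Schmidt-Schau{\ss}~\cite{SS18} solves it in polynomial time if no variable is repeated or if the pattern is a dag, and in time $n^{O(k)}$ if $k$ variables are repeated. To our knowledge the general case has remained open, as has its version for strings with variables that stand for single letters~\cite{SS12}. We settle both.

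\begin{theorem}\label{thm:main}
Given SLT grammars for a tree $t$ and for patterns $p_1,\dots,p_k$, one can compute in polynomial time an SLT grammar for the tree obtained from $t$ by marking every node $v$ with the set $\{j\mid p_j\text{ matches at }v\}$.
\end{theorem}

In particular, matches can be found and counted in polynomial time. Tree automata with arbitrary local equality constraints can also be evaluated in polynomial time (Corollary~\ref{cor:automata}), which extends the result of~\cite{LMS} for constraints between siblings.

The obstacle is that there seem to be exponentially many ways to assign values to the variables. We prove that only polynomially many assignments occur along a path of a compressed tree. The instances of a string pattern with $m$ variables lie in a vector space of dimension $m$. Hence any $m+1$ nearby instances force a linear recurrence on the text. A linear recurrence alone can have a very long period, but in a compressible string it cannot (Theorem~\ref{thm:subspace}). The closest earlier result is the theorem of~\cite{SS12} that an overlap of $h+2$ copies of a word with $h$ holes forces periodicity. Obtaining periodicity from a linear dependence is an idea used by Kari and Szabados~\cite{KS} in their work on Nivat's conjecture.

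\medskip\noindent
{\bf Congruence closure.}\quad
The linear time construction of the minimal dag by Downey, Sethi, and Tarjan~\cite{DST} is a special case of congruence closure. In general one is also given a set $E$ of equations between trees, and has to identify the subtrees that are equal modulo $E$. This is possible in polynomial time for dags~\cite{Kozen,NO,DST}. Schmidt-Schau{\ss}, Sabel, and Anis~\cite{SSA} allow the two trees of the query to be given by grammars, but their algorithm needs the equations as dags. We remove this restriction. Write $=_E$ for the least congruence on trees that contains $E$.

\begin{theorem}\label{thm:cc}
Given a finite set $E$ of equations between trees and two trees $s,t$, with all trees given by SLT grammars, one can decide in polynomial time whether $s=_E t$.
\end{theorem}

The proof folds a directed graph whose edges carry compressed strings. It builds on Je\.z's algorithm for automata with compressed labels~\cite{Jez14}. Linton~\cite{Linton} studied a related folding problem in free groups, for a fixed number of generators.

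Both theorems concern the usual \emph{linear} grammars, which do not copy their parameters. For Theorem~\ref{thm:main} this restriction is necessary unless $\mathrm{P}=\mathrm{NP}$ (Example~\ref{ex:hard}). We do not resolve the complexity of plain equality for copying grammars, and we make no attempt to optimize the degrees of our polynomials.

\section{Strings, trees, and grammars}\label{sec:prelim}

Positions in a string $w$ start at $0$, and $w[i,j)$ is the factor at positions $i,\dots,j-1$. A \emph{straight-line program} (SLP) is an acyclic grammar with one rule $X\to a$ or $X\to YZ$ for each nonterminal $X$. We write $\val(X)$ for the string derived from $X$. Alphabets are part of the input, and positions are written in binary. We use the following known algorithms, all of which run in polynomial time.

\begin{itemize}
\item[(S1)] For strings given by SLPs one can compute lengths, sums of letter weights, SLPs for factors, and lengths of longest common prefixes~\cite{Loh12}.
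\item[(S2)] Given SLPs for $u$ and $T$, one can decide whether $u$ occurs in $T$. For a rule $X\to YZ$, the starting positions of the occurrences of $u$ in $\val(X)$ that begin in $\val(Y)$ and end in $\val(Z)$ form an arithmetic progression, which can be computed~\cite{KRS,Lif}.
\item[(S3)] A definition of a string from single letters by a sequence of concatenations and factor extractions can be converted into an SLP~\cite{Hag}; see also~\cite{Loh12}.
\item[(S4)] Given an SLP for $w$, one can compute SLPs for strings $w=w_0,w_1,\dots,w_k$ with $k=O(\log|w|)$ and $|w_k|=1$, where $w_{i+1}$ is obtained by cutting $w_i$ into \emph{pieces} and naming each distinct piece by its own letter. The named pieces are computed as well. A \emph{block step} cuts between any two different adjacent letters. A \emph{pair step} uses a partition $(L,R)$ of the alphabet, and cuts everywhere except inside the factors from $LR$. This is Je\.z's recompression~\cite{Jez15}; see also~\cite{I17}.
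\end{itemize}

We also need a standard observation from~\cite{Cha}.

\begin{lemma}\label{lem:attractor}
Let $T$ have an SLP with $g$ nonterminals. There are at most $g$ positions of $T$ such that every non-empty factor has an occurrence containing one of them. Hence $T$ has at most $gk$ distinct factors of length $k\ge1$.
\end{lemma}

\begin{proof}
Fix one occurrence of each nonterminal $X$ that is used. Take its only position if $X\to a$, and the last position of its $Y$-part if $X\to YZ$. A factor has an occurrence containing the position chosen for any shortest nonterminal in which it occurs.
\end{proof}

Trees are finite and ordered, and every symbol has a fixed number of children. An unranked tree is covered by regarding the number of children as part of the label. The number of nodes of $t$ is $\|t\|$. For a pattern $p$ and a substitution $\sigma$ of trees for its variables, $p\sigma$ is the resulting tree.

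An \emph{SLT grammar} is an acyclic grammar with one rule $A(y_1,\dots,y_r)\to t_A$ for each nonterminal $A$, where every parameter $y_i$ occurs exactly once in $t_A$. It derives a single tree from its start nonterminal, which has no parameters. In a grammar for a pattern, the variables are terminal symbols without children. The following are possible in polynomial time.

\begin{itemize}
\item[(T1)] An SLT grammar can be transformed into an equivalent one whose rules have the forms $A\to a$, $A\to B(C)$, $A(y)\to B(C(y))$, and $A(y)\to f(A_1,\dots,A_{j-1},y,A_{j+1},\dots,A_r)$~\cite{LMS,LMR}.
\item[(T2)] Given grammars for a pattern $p$ and a tree $s$, one can decide whether $p\sigma=s$ for some $\sigma$, and if so compute grammars for the values of the variables of $p$~\cite{GGS}. This includes testing two trees for equality.
\item[(T3)] One can decide whether a given nondeterministic tree automaton accepts the tree of a given SLT grammar~\cite{LM06,LMS}.
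\end{itemize}

It is convenient to view a grammar as a dag with some compressed paths. A \emph{key grammar} has a set of nonterminals without parameters, called \emph{keys}. A \emph{spine letter} is an expression $f(A_1,\dots,A_{j-1},\Box,A_{j+1},\dots,A_r)$ with one hole $\Box$. The keys in it are its \emph{side keys}. For a string $W=\ell_0\cdots\ell_{n-1}$ of spine letters, $W(B)$ stands for $\ell_0(\cdots\ell_{n-1}(B)\cdots)$. Every key $A$ has either
\begin{itemize}
\item a \emph{node rule} $A\to f(A_1,\dots,A_r)$ with $r\ge0$, or
\item a \emph{chain rule} $A\to W(B)$, where $W$ is a non-empty string of spine letters given by an SLP.
\end{itemize}
The rules are acyclic, and $\val(A)$ is the tree derived from $A$. The grammar is \emph{guarded} if in every chain rule $A\to W(B)$ the value of each side key in $W$ is a proper subtree of $\val(B)$.

\begin{lemma}\label{lem:guarded}
An SLT grammar can be transformed in polynomial time into a guarded key grammar for the same tree.
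\end{lemma}

\begin{proof}
By (T1) we obtain a key grammar. Consider a chain rule $A\to W(B)$ with $|W|=n$, and call the last occurrence of each letter in $W$ \emph{special}. Position $n-1$ is special. For each special position $j$ introduce keys for $W[j,n)(B)$ and $W[j+1,n)(B)$, reusing $A$ and $B$ at the two ends. The special positions get node rules, and the maximal stretches of other positions get chain rules. Every letter of such a stretch occurs again below the stretch. Thus the new chain rules are guarded.
\end{proof}

\section{The instances of a string pattern}\label{sec:strings}

In the next theorem the letters are real numbers, so that a string of length $n$ is a vector in $\mathbb{R}^n$. Note that the bound does not depend on $n$.

\begin{theorem}\label{thm:subspace}
Let $T$ be a string of real numbers that has an SLP with $g$ nonterminals. Let $m,n\ge1$, and let $V\subseteq\mathbb{R}^n$ be a subspace of dimension at most $m$. Then at most $2mg(g+2)$ distinct factors of $T$ belong to $V$.
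\end{theorem}

\begin{proof}
For $0\le i\le|T|-n$ let $T_i=T[i,i+n)$, and call $i$ a \emph{hit} if $T_i\in V$. By Lemma~\ref{lem:attractor}, each factor in $V$ occurs at a hit in one of $g$ fixed intervals of $n$ integers. Cover each of them by two intervals of $\lceil n/2\rceil$ integers. Let $J$ be one of these $2g$ intervals and let $I$ be the set of hits in $J$. It suffices to show that there are at most $m(g+2)$ distinct factors $T_i$ with $i\in I$. Any two elements of $I$ differ by less than $n/2$.

We may assume $|I|>m$. Let $\Delta\ge1$ be the least possible difference between the largest and the smallest of $m+1$ elements of $I$. Then
\begin{equation}\label{eq:sparse}
\text{any $\Delta$ consecutive integers contain at most $m$ elements of $I$.}
\end{equation}
If $n\le2g\Delta$, this gives $|I|\le mg$. So assume $n>2g\Delta$.

\smallskip\noindent
{\em Step 1: a recurrence.} Take $m+1$ elements of $I$ that attain $\Delta$. Their factors are linearly dependent. Thus there are coefficients $c_i$, indexed by these elements and not all zero, with
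\[
\sum_i c_i\,T[i+j]=0\qquad\text{for }0\le j<n .
\]
Let $a$ and $b$ be the least and the greatest index with a non-zero coefficient, and let $d=b-a\le\Delta$. At each position in $[b,b+n)$, the letter of $T$ is one fixed function of the $d$ preceding letters. At each position in $[a,a+n)$, it is one fixed function of the $d$ following letters.

\smallskip\noindent
{\em Step 2: a short period.} The string $U=T[a,b+n)$ has at least $n-\Delta+1>g\Delta$ occurrences of factors of length $\Delta$. By Lemma~\ref{lem:attractor}, two of the first $g\Delta+1$ of them are equal. Let $\pi$ be their distance, so that
\[
1\le\pi\le g\Delta<n/2 .
\]
By Step~1 the equality extends letter by letter in both directions, as long as both factors stay in $U$. Hence $U$ has period $\pi$. Let $[\alpha,\beta)$ be the maximal interval containing $[a,b+n)$ on which $T$ has period $\pi$.

\smallskip\noindent
{\em Step 3: counting.} First consider the hits in the interval $J'=J\cap[\alpha,\beta-n]$. On $J'$ the factor $T_i$ depends only on $i$ modulo $\pi$. So each of their factors occurs at a hit among the first $\pi$ integers of $J'$. By~\eqref{eq:sparse} there are at most $mg$ such hits.

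Next consider the $i\in I$ with $i+n>\beta$. If there is one, then $\beta<|T|$ and $T[\beta]\ne T[\beta-\pi]$. Since $\beta\ge a+n$ and $i<a+n/2$, we have $\pi<\beta-i<n$. We can therefore define the linear form
\[
\lambda_i(w)=w[\beta-i]-w[\beta-i-\pi]\qquad(w\in\mathbb{R}^n).
\]
It satisfies $\lambda_i(T_i)\ne0$. For $i'\in I$ with $i'<i$ we get $\lambda_i(T_{i'})=T[x]-T[x-\pi]$, where $x=\beta-(i-i')$. This is zero, because $x<\beta$ and $x-\pi>\beta-n\ge\alpha$. Hence the factors $T_i$ with $i\in I$ and $i+n>\beta$ are linearly independent, and there are at most $m$ of them.

Finally, for the $i\in I$ with $i<\alpha$ use the forms $w\mapsto w[\alpha-1-i]-w[\alpha-1-i+\pi]$. In the same way, the form for $i$ is non-zero on $T_i$ and zero on $T_{i'}$ for all $i'\in I$ with $i'>i$. So there are at most $m$ such hits. The three bounds add up to $m(g+2)$.
\end{proof}

\begin{example}
The string $0^m\,1\,0^m\,2\cdots0^m\,k\,0^m$ has an SLP of size $O(k+\log m)$ and at least $mk$ distinct factors in $V=\mathbb{R}^m$. So the dependence on $m$ cannot be improved by more than logarithmic factors.
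\end{example}

For strings $P$ and $T$, let $\mathrm{Inst}(P,T)$ be the set of all maps $h$ from the letters occurring in $P$ to letters such that $h(P)$ is a factor of $T$.

\begin{theorem}\label{thm:function}
Given SLPs for $P$ and $T$, one can list $\mathrm{Inst}(P,T)$ in polynomial time.
\end{theorem}

\begin{proof}
Identify the letters of $T$ with distinct real numbers. If $Q$ has at most $m$ distinct letters, then all strings $h(Q)$ lie in the span of the indicator vectors of these letters. Different maps give different strings. Thus $|\mathrm{Inst}(Q,T)|\le2mg(g+2)$ by Theorem~\ref{thm:subspace}.

We compute $\mathrm{Inst}(\val(X),T)$ bottom-up for all nonterminals $X$ of the SLP for $P$. A rule $X\to a$ gives one map for each letter of $T$. For $X\to YZ$, every map for $X$ is the union of a map for $Y$ and a map for $Z$ that agree on common letters. We test each such union by (S2). By the bound above there are polynomially many.
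\end{proof}

Thus function matching~\cite{Amir} is in polynomial time on compressed strings. So are its variants in which $h$ must fix some letters~\cite{SS12} or be injective~\cite{Baker}, since we can inspect the list.

To mark all matches we need one more lemma. For a set $\cU$ of non-empty strings, let $T^{\cU}$ be obtained from $T$ by marking every position with the set of those $u\in\cU$ that have an occurrence starting there.

\begin{lemma}\label{lem:mark}
Given SLPs for $T$ and for the strings of $\cU$, one can compute an SLP for $T^{\cU}$ in polynomial time.
\end{lemma}

\begin{proof}
Let $k=|\cU|$. We define $\val(X)^{\cU}$ for all nonterminals $X$ by concatenations and factor extractions, and apply (S3) once at the end. Any single letter of a marked string can be computed by (S1). This covers the rules $X\to a$.

Consider $X\to YZ$ with $y=\val(Y)$ and $z=\val(Z)$. Then $(yz)^{\cU}=y'z^{\cU}$, where $y'$ is $y^{\cU}$ with additional marks for the occurrences that begin in $y$ and end in $z$. For each $u\in\cU$ their positions form a progression $I_u$, which we compute by (S2). If $|I_u|\ge2$, let $\pi_u$ be its difference. These occurrences overlap, so the factor $R_u$ of $yz$ that they cover has period $\pi_u$.

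Split the positions of $y$ into $O(k)$ intervals as follows. The first element and the last three elements of each $I_u$, as far as they exist, become singletons. Moreover, for each $u$ we split between the positions where $u$ still fits into $y$ and those where it does not. Let $S$ be one of the intervals other than these singletons. Call $u$ \emph{active} if $I_u$ meets $S$. If no $u$ is active, then $y'$ agrees with $y^{\cU}$ on $S$.

Otherwise let $s$ be the suffix of $y$ that starts with $S$. For each active $u$, the string $s$ lies within $R_u$ and is longer than $2\pi_u$. Let $u$ and $v$ be active. By the theorem of Fine and Wilf, $s$ has period $d=\gcd(\pi_u,\pi_v)$. As $s$ contains a full period of $R_u$, also $R_u$ has period $d$. Hence $u$ occurs at $\min I_u+d$, which forces $d=\pi_u$. Likewise $d=\pi_v$. So all active strings have the same difference $\pi$.

The additional marks on $S$ therefore have period $\pi$. So do the old marks, because $s$ has period $\pi$ and each $u\in\cU$ fits into $y$ at all positions of $S$ or at none. Thus $y'$ has period $\pi$ on $S$. Its first $\min(\pi,|S|)$ letters there form a factor of $y^{\cU}$ with at most $k$ letters changed, and the rest follows by repeated doubling. In total, each rule needs $O(k(k+\log|T|))$ further operations.
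\end{proof}

\section{Non-linear pattern matching}\label{sec:matching}

The \emph{heavy child} of an inner node is its leftmost child with a largest subtree. The \emph{heavy path} of a tree starts at the root and follows heavy children down to a leaf. As is usual in tree pattern matching (see, e.g.,~\cite{CH}), we reduce the problem to string problems on such paths.

At a node produced by a letter of a guarded chain rule, every side tree is a proper subtree of the tree in the hole. Hence the hole is the heavy child. For a pattern \emph{this remains true after any substitution}, and that is the purpose of guarded grammars.

Fix a guarded key grammar for $t$, and let $\cB$ be the set of values of its keys. By (T2) we know which keys have equal values. For $B\in\cB$ let $H(B)$ be the string of spine letters along the heavy path of $B$. Its side trees belong to $\cB$, and we regard two letters as equal if they have the same symbol, the same hole, and equal side trees. We obtain SLPs for these strings directly from the rules. A chain rule contributes its string, and a node rule with children contributes one letter, with the hole at the heavy child.

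For $0\le i\le|H(B)|$ let $B_i$ be the subtree at the node of depth $i$ on the heavy path of $B$. By (S1) we can compute $\|B_i\|$ and a grammar for $B_i$. Since $\|B_i\|$ is strictly decreasing, we can also find $i$ from $\|B_i\|$ by binary search.

\begin{lemma}\label{lem:path}
Given an SLT grammar for a pattern $p$ that is not a variable, and $B\in\cB$, one can compute in polynomial time a set $C$ of numbers and SLPs for a set $\cU$ of non-empty strings with the following property. The pattern $p$ matches at the root of $B_i$ if and only if $i\in C$ or some $u\in\cU$ occurs in $H(B)$ at position $i$.
\end{lemma}

\begin{proof}
Take a guarded key grammar for $p$ with only one key for each leaf symbol. Call a key \emph{repeated} if it is used at least twice in the derivation of $p$. The numbers of uses can be computed by (S1).

A \emph{step} leads from a key with a node rule to one of its children, or from a key with a chain rule $A\to W(A')$ to $A'$. It spells one spine letter in the first case and $W$ in the second. A \emph{stem} is a sequence of steps that starts at the root key and stops at the first key that is repeated or a leaf. A key that is not repeated is reached by at most one sequence of steps. So a non-empty stem is determined by its last step. We can therefore list all stems, with SLPs for the strings they spell.

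Suppose $p\sigma=B_i$, and follow the heavy path of $p\sigma$ inside $p$. Since the grammar is guarded, the path cannot leave a chain rule before its end. Hence it begins with a stem. Let $P$ be the string spelled by this stem and let $K$ be its last key. Substituting $\sigma$ into the letters of $P$ gives the factor of $H(B)$ of length $|P|$ at position $i$, and
\begin{equation}\label{eq:end}
\val(K)\sigma=B_{i+|P|}.
\end{equation}
We distinguish two cases.

\smallskip\noindent
{\em Case 1.} $K$ is repeated or a constant leaf. If it is a constant leaf, then $\|\val(K)\sigma\|=1$. If it is repeated, then $\val(K)$ also occurs at a second node of $p$. This node is neither above nor below the end of the stem. So it lies in $\val(K')$ for a side key $K'$ of $P$. Now $\val(K')\sigma$ is a side tree of $H(B)$, and hence equals some $B'\in\cB$. The pair $(K',B')$ determines $\sigma$ on all variables of $\val(K)$. Thus it determines $\|\val(K)\sigma\|$, which we can compute by (T2).

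By~\eqref{eq:end}, this size and the stem determine $i$. Trying all stems and all pairs $(K',B')$, as well as the size $1$, gives polynomially many candidates for $i$. We let $C$ consist of those at which $p$ really matches, tested by (T2).

\smallskip\noindent
{\em Case 2.} $K$ is a variable $x$ and is not repeated. Then $x$ occurs only once in $p$, and $P$ is non-empty. Call $h\in\mathrm{Inst}(P,H(B))$ \emph{admissible} if there is a single substitution $\tau$ such that, for every letter $\ell$ of $P$, the letter $h(\ell)$ arises from $\ell$ by applying $\tau$ to its side trees. The map induced by $\sigma$ is admissible, and its image of $P$ occurs at position $i$.

Conversely, let $h$ be admissible and let $h(P)$ occur at a position $j$. No side tree of $P$ contains $x$, so we may set $\tau(x)=B_{j+|P|}$. This gives $p\tau=B_j$.

For each stem of this kind we list $\mathrm{Inst}(P,H(B))$ by Theorem~\ref{thm:function}. To test $h$ for admissibility, we compare the symbols and holes of $\ell$ and $h(\ell)$ for all distinct letters $\ell$ of $P$. Then we put all their side trees below a new root symbol, on each of the two sides, and apply (T2). We let $\cU$ consist of the strings $h(P)$ for all these stems and all admissible $h$.
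\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A pattern that is a variable matches everywhere. For each $B\in\cB$ apply Lemma~\ref{lem:path} to all other patterns. Apply Lemma~\ref{lem:mark} to $H(B)$ and the union of the resulting sets $\cU$, and replace each mark $u$ by the indices of the patterns it comes from. By (S3) we can add the marks at the polynomially many positions from the sets $C$. The marks of the leaf at the end of the path are found directly. This yields an SLP for the correctly marked heavy path of $B$.

The marks of a node depend only on its subtree. Introduce a nonterminal $\hat B$ for the marked version of each $B\in\cB$. Turn every nonterminal of the SLP for the marked path of $B$ into a nonterminal with one parameter. Concatenation becomes composition, and a marked letter becomes its marked symbol, with the parameter in the hole and $\hat B'$ for each side tree $B'$. The rule for $\hat B$ applies the whole path to the marked leaf. Side trees are smaller than $B$, so this is an SLT grammar. Its start nonterminal is $\hat t$.
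\end{proof}

A \emph{tree automaton with equality and disequality constraints}~\cite{TATA} is a nondeterministic bottom-up automaton in which each transition carries a Boolean combination of atoms $\pi=\pi'$. Here $\pi$ and $\pi'$ are explicitly given sequences of child numbers. The atom holds at a node if both paths exist below it and lead to equal subtrees.

\begin{corollary}\label{cor:automata}
Given such an automaton and an SLT grammar for $t$, one can decide in polynomial time whether the automaton accepts $t$.
\end{corollary}

\begin{proof}
Let $R$ be the largest number of children in $t$. Replace every node $f(t_1,\dots,t_r)$ by $\circ(t_1,\dots,t_r,\bot,\dots,\bot,f)$, where $\circ$ has $R+1$ children and $f$ is now a leaf. This can be done in the grammar, and it preserves equality and inequality of subtrees.

An atom is false if it uses a child number above $R$ or if one path is a proper prefix of the other. Any other atom is expressed by a pattern. It has $\circ$ at all prefixes of $\pi$ and $\pi'$, the same $R+1$ variables directly below $\pi$ and $\pi'$, and distinct variables at all other leaves. Mark the tree with these patterns by Theorem~\ref{thm:main}. Every constraint can now be evaluated from the label of the current node, and only polynomially many labels occur. We obtain an ordinary automaton and apply (T3).
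\end{proof}

\begin{example}\label{ex:hard}
Suppose that grammars may copy parameters. For binary numbers $w_1,\dots,w_n,w$ take the rules
\[
A_0(y)\to h(y),\qquad A_i(y)\to f\bigl(A_{i-1}(y),\,A_{i-1}(g^{w_i}(y))\bigr),
\]
where the powers of $g$ are produced by doubling. The tree derived from $A_n(a)$ contains $h(g^w(a))$ if and only if some subset of the $w_i$ has sum $w$. So submatching becomes NP-hard, even without variables. Pattern matching is also intractable for trees given by SLPs for their preorder traversals~\cite{GHLN}.
\end{example}

\section{Congruence closure}\label{sec:cc}

A \emph{compressed graph} is a finite directed multigraph whose edges are labeled by non-empty strings, given by SLPs. We think of an edge $e$ as a path of $|e|$ transitions with one letter each. The \emph{points} of the graph are its vertices and the inner nodes of these paths. The graph is \emph{deterministic} if no two transitions leaving a point carry the same letter.

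For a compressed graph $G$, let $\sim_G$ be the least equivalence on points such that
\[
x\sim_G y,\quad x\xrightarrow{a}x',\quad y\xrightarrow{a}y'\qquad\text{imply}\qquad x'\sim_G y'.
\]
The quotient by $\sim_G$ is deterministic. Every map from $G$ to a deterministic graph that preserves transitions is constant on the classes of $\sim_G$.

\subsection{Folding a compressed graph}

Je\.z~\cite{Jez14} decides whether a compressed string leads from one vertex of a deterministic compressed graph to another. We also need to know where reading stops, possibly inside an edge. The following proof adapts his method.

\begin{lemma}\label{lem:read}
Given a deterministic compressed graph $\Gamma$, a vertex $v$, and an SLP for $w$, one can compute in polynomial time the longest prefix of $w$ that can be read from $v$, and the point where it ends.
\end{lemma}

\begin{proof}
Let $\Gamma$ have $m$ edges. Append to $w$ a new letter and then all edge labels. This does not change the answer, and now every label is a factor of $w$. Let $w_0,\dots,w_k$ be as in (S4). In each step, whether there is a cut between two adjacent letters depends only on these two letters.

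Every piece has length at most two or is a power $a^\ell$. The longest readable prefix of a piece, from any point of a deterministic compressed graph, can be found in polynomial time. For $a^\ell$ we advance one edge at a time using (S1), and when a vertex repeats we reduce the remaining length modulo the length of the cycle.

We construct deterministic graphs $\Gamma=\Gamma_0,\dots,\Gamma_k$. The graph $\Gamma_i$ has at most $m$ \emph{long} edges, labeled by factors of $w_i$. Its other edges are labeled by single letters. To obtain $\Gamma_{i+1}$, subdivide each long edge at the first and at the last cut inside its label, if there is a cut. The part between them, if non-empty, is a \emph{middle} edge. All other edges are \emph{minor}, and have no cut inside their labels. The graph $\Gamma_{i+1}$ has the vertices of the subdivided graph. Its long edges are the middle edges, with every piece replaced by its name. It also has an edge from $x$ to $y$ labeled $c$ whenever the piece named $c$ labels a path of minor edges from $x$ to $y$.

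The source of a middle edge has no other outgoing edge, so $\Gamma_{i+1}$ is deterministic. Each step adds at most $2m$ vertices. Hence all graphs have polynomial size and are computed in polynomial time.

We solve the problem for $(\Gamma_i,w_i)$ for $i=k,\dots,0$. The case $i=k$ is trivial. Let $u$ be the longest readable prefix of $w_i$. Every path in $\Gamma_{i+1}$ expands to a path in $\Gamma_i$, so the answer for $i+1$ expands to a prefix $u'$ of $u$, whose end point we can compute.

Consider the path that reads $u$, and a time strictly between $0$ and $|u|$. If the path is then at an end of a middle edge, we are at a cut of $w_i$, because this vertex has just one incoming and one outgoing edge. If it is inside a minor edge, we are not at a cut. Inside a middle edge, the cuts of $w_i$ and of the label coincide. Thus each piece of $w_i$ that ends before time $|u|$ is either a piece of a middle edge or labels a path of minor edges between two vertices. All these pieces can be read in $\Gamma_{i+1}$. So $u$ extends $u'$ by a prefix of a single piece, which we read directly.
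\end{proof}

\begin{lemma}\label{lem:fold}
Given a compressed graph $G$, the restriction of $\sim_G$ to the vertices can be computed in polynomial time.
\end{lemma}

\begin{proof}
The algorithm works in passes. A pass inserts the edges of $G$, in order of non-decreasing length, into a deterministic graph $\Gamma$ that initially consists of the vertices of $G$. Let $F$ be the subgraph of $G$ formed by all vertices and the edges inserted so far. We maintain a map $\theta$ from $F$ to $\Gamma$ such that
\begin{itemize}
\item $\theta$ preserves transitions, is the identity on the vertices of $G$, and is onto on points and on transitions;
\item $\theta(x)=\theta(y)$ implies $x\sim_F y$.
\end{itemize}
For each edge of $\Gamma$ we store a part of an edge of $F$ that is mapped onto it. So we can find a preimage of any point.

To insert an edge $f$ from $u$ to $v$ with label $w$, read the longest possible prefix of $w$ from $u$ in $\Gamma$ by Lemma~\ref{lem:read}. Let $z$ be its end point.

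\smallskip\noindent
{\em Case 1.} A non-empty suffix of $w$ remains. Make $z$ a vertex and add an edge from $z$ to $v$ labeled by this suffix. Then $\Gamma$ stays deterministic. Extend $\theta$ by mapping $f$ onto the path for $w$. By induction along the prefix that was read, each of its points is equivalent to the old preimages of its image. Thus both properties are preserved.

\smallskip\noindent
{\em Case 2.} All of $w$ was read. Choose a preimage $\tilde z$ of $z$ in $F$. The same induction gives $\tilde z\sim_G v$. Form $G'$ from $G$ by deleting $f$, making $\tilde z$ a vertex, and identifying it with $v$. Start a new pass with $G'$.

We check that this does not change the equivalence on the remaining points. Since $\tilde z\sim_G v$, points that are equivalent in $G'$ are equivalent in $G$. Conversely, by the properties of $\theta$, the string $w$ leads from the class of $u$ to the class of $\tilde z$ in the deterministic graph $G'/{\sim_{G'}}$. The latter is the class of $v$. So the quotient map extends to all of $G$, and it is therefore constant on the classes of $\sim_G$.

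\smallskip
If a pass inserts all edges, then $\theta$ maps the current graph to a deterministic graph and keeps its vertices apart. Hence they are pairwise inequivalent, and the identifications made so far give the answer.

It remains to bound the number of passes. As in the orbit counting algorithm of Agol, Hass, and Thurston~\cite{AHT}, we use a product of lengths, namely $\Phi=\prod_e 2|e|$. If $\tilde z$ is a vertex, Case~2 removes the factor $2|f|$. Otherwise $\tilde z$ splits an edge $e$ with $|e|\le|f|$ into parts of lengths $i$ and $|e|-i$, and
\[
i\,(|e|-i)\le|e|^2/4\le|e|\,|f|/4 .
\]
So $\Phi$ is at least halved, and there are at most $1+\log_2\Phi$ passes. The numbers of vertices and edges of $G$ never grow, and all labels are factors of the original labels. Thus each pass takes polynomial time.
\end{proof}

\subsection{From graphs to trees}

Reading a spine letter from bottom to top applies a function to the tree in its hole. Folding therefore captures the congruence rule in one argument. Two things remain to be handled. Different side keys may become equal modulo $E$, and the same tree may be written with the hole in different places.

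\begin{proof}[Proof of Theorem~\ref{thm:cc}]
By Lemma~\ref{lem:guarded} we have one key grammar in which $s$, $t$, and both sides of all equations are values of keys. Call its keys \emph{original}. For every spine letter $\ell$ in a chain rule and every original key $K$, add an auxiliary key with the node rule $\ell(K)$.

For an equivalence $\Pi$ on the original keys we build a compressed graph $G_\Pi$. Its letters are spine letters in which each side key is replaced by its $\Pi$-class. Start with one vertex for each key and the following edges.
\begin{itemize}
\item A chain rule $A\to W(B)$ gives an edge from $B$ to $A$, labeled by the reversal of $W$.
\item A node rule $A\to f(A_1,\dots,A_r)$ gives, for each $j$, an edge from $A_j$ to $A$. Its label is the right-hand side with $A_j$ replaced by the hole.
\end{itemize}
The points of this graph are the nodes of a dag, possibly of exponential size. Each has a symbol and a list of children, and denotes a tree. Now identify two keys if they are related by $\Pi$, are the two sides of an equation of $E$, or have the same rule without children. This is $G_\Pi$. We regard $\sim_{G_\Pi}$ as an equivalence on the nodes of the dag.

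The algorithm starts with the identity relation $\Pi$. It repeatedly replaces $\Pi$ by the restriction of $\sim_{G_\Pi}$ to the original keys, using Lemma~\ref{lem:fold}. The relation can only get coarser, so it is stable after a number of rounds bounded by the number of keys. Let $\sim$ be the final relation $\sim_{G_\Pi}$. We show that two original keys are related by $\sim$ if and only if their values are equal modulo $E$.

Suppose that $\Pi$ only relates keys whose values are equal modulo $E$. Then the identifications in $G_\Pi$ are valid modulo $E$, and each application of the rule defining $\sim_{G_\Pi}$ is an instance of the congruence rule. By induction over the rounds, $\sim$ only relates trees that are equal modulo $E$.

For the converse, let $x$ and $y$ be nodes with the same symbol whose corresponding children are equivalent. We claim that $x\sim y$. For leaves this holds by construction. Otherwise, call a child number \emph{open} at a node if the node has an incoming transition with the hole at that number. All child numbers are open at a node produced by a node rule, and exactly one is open at a node produced by a chain rule. In a transition, all children other than the hole are original keys.

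If $x$ and $y$ have a common open number, then the two corresponding transitions start at equivalent points. They carry the same letter, because $\sim$ agrees with $\Pi$ on original keys. Hence $x\sim y$.

Otherwise $x$ and $y$ are produced by letters $\ell$ and $\ell'$ of chain rules, with holes at different numbers $j$ and $j'$. The $j$-th child of $y$ is then an original key $K$. The auxiliary key $z$ with the rule $\ell(K)$ has the same symbol as $x$ and $y$, and its children are equivalent to theirs. All child numbers are open at $z$. So the previous paragraph gives $x\sim z\sim y$, which proves the claim.

Now define an algebra on the $\sim$-classes and one extra element $*$. Let $f(c_1,\dots,c_r)$ be the class of $x$ if some node $x$ has symbol $f$ and children in $c_1,\dots,c_r$, and let it be $*$ otherwise. By the claim this is well defined. The tree denoted by a node evaluates to the class of that node. Hence the algebra satisfies $E$, and keys whose values are equal modulo $E$ lie in the same class.
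\end{proof}

The word problem for ground equations is P-hard already for dags~\cite{Kozen}. So the problem of Theorem~\ref{thm:cc} is P-complete.

\section{Conclusion and future work}

Non-linear pattern matching and congruence closure both ask about the equality of exponentially many subtrees of a compressed tree. We have shown that both can be carried out on SLT grammars in polynomial time, without building the dag. For matching, the reason is that a pattern has few distinct instances along a compressed path. For congruence closure, it is that inserting edges from short to long needs only polynomially many restarts.

Three questions remain. First, can the bound $O(mg^2)$ of Theorem~\ref{thm:subspace} be lowered to $O(mg)$? Second, does Theorem~\ref{thm:main} extend from matching to unification, where the tree also contains variables? This is what the computation of critical pairs would require. Third, can equality of trees be checked in deterministic polynomial time for grammars that copy their parameters? A polynomial space algorithm is given in~\cite{BLM08}. Our methods do not apply to such grammars, because their paths can have exponentially many different side trees.

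\begin{thebibliography}{99}

\bibitem{AHT} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.}, 358(9):3821--3850, 2006.

\bibitem{Amir} A.~Amir, Y.~Aumann, M.~Lewenstein, and E.~Porat. Function matching. \emph{SIAM J. Comput.}, 35(5):1007--1022, 2006.

\bibitem{Baker} B.~S. Baker. Parameterized pattern matching: Algorithms and applications. \emph{J. Comput. Syst. Sci.}, 52(1):28--42, 1996.

\bibitem{BLMN} M.~Bousquet-M\'elou, M.~Lohrey, S.~Maneth, and E.~Noeth. XML compression via DAGs. arXiv preprint, 2013. Journal version: \emph{Theory Comput. Syst.}, 57(4):1322--1371, 2015.

\bibitem{BLM08} G.~Busatto, M.~Lohrey, and S.~Maneth. Efficient memory representation of XML document trees. \emph{Inf. Syst.}, 33(4--5):456--474, 2008.

\bibitem{Cha} M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and A.~Shelat. The smallest grammar problem. \emph{IEEE Trans. Inf. Theory}, 51(7):2554--2576, 2005.

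\bibitem{CH} R.~Cole and R.~Hariharan. Tree pattern matching to subset matching in linear time. \emph{SIAM J. Comput.}, 32(4):1056--1066, 2003.

\bibitem{TATA} H.~Comon, M.~Dauchet, R.~Gilleron, F.~Jacquemard, D.~Lugiez, C.~L\"oding, S.~Tison, and M.~Tommasi. \emph{Tree Automata Techniques and Applications}. 2007.

\bibitem{DST} P.~J. Downey, R.~Sethi, and R.~E. Tarjan. Variations on the common subexpression problem. \emph{J. ACM}, 27(4):758--771, 1980.

\bibitem{GHLN} M.~Ganardi, D.~Hucke, M.~Lohrey, and E.~Noeth. Tree compression using string grammars. \emph{Algorithmica}, 80(3):885--917, 2018.

\bibitem{GGS} A.~Gasc\'on, G.~Godoy, and M.~Schmidt-Schau{\ss}. Unification and matching on compressed terms. \emph{ACM Trans. Comput. Log.}, 12(4), 2011.

\bibitem{Hag} C.~Hagenah. \emph{Gleichungen mit regul\"aren Randbedingungen \"uber freien Gruppen}. PhD thesis, Universit\"at Stuttgart, 2000.

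\bibitem{I17} T.~I. Longest common extensions with recompression. In \emph{CPM}, 2017.

\bibitem{Jez14} A.~Je\.z. Compressed membership for NFA (DFA) with compressed labels is in NP (P). In \emph{STACS}, 2012. arXiv:1110.2318.

\bibitem{Jez15} A.~Je\.z. Faster fully compressed pattern matching by recompression. \emph{ACM Trans. Algorithms}, 11(3), 2015.

\bibitem{KS} J.~Kari and M.~Szabados. An algebraic geometric approach to Nivat's conjecture. In \emph{ICALP}, 2015.

\bibitem{KRS} M.~Karpinski, W.~Rytter, and A.~Shinohara. An efficient pattern-matching algorithm for strings with short descriptions. \emph{Nordic J. Comput.}, 4(2):172--186, 1997.

\bibitem{Kozen} D.~Kozen. Complexity of finitely presented algebras. In \emph{STOC}, pages 164--177, 1977.

\bibitem{Lif} Y.~Lifshits. Processing compressed texts: A tractability border. In \emph{CPM}, pages 228--240, 2007.

\bibitem{Linton} M.~Linton. The fully compressed subgroup membership problem. \emph{J. Algebra}, 2023.

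\bibitem{Loh12} M.~Lohrey. Algorithmics on SLP-compressed strings: A survey. \emph{Groups Complexity Cryptology}, 4(2):241--299, 2012.

\bibitem{LM06} M.~Lohrey and S.~Maneth. The complexity of tree automata and XPath on grammar-compressed trees. \emph{Theor. Comput. Sci.}, 363(2):196--210, 2006.

\bibitem{LMR} M.~Lohrey, S.~Maneth, and C.~P. Reh. Traversing grammar-compressed trees with constant delay. arXiv:1511.02141, 2015.

\bibitem{LMS} M.~Lohrey, S.~Maneth, and M.~Schmidt-Schau{\ss}. Parameter reduction and automata evaluation for grammar-compressed trees. \emph{J. Comput. Syst. Sci.}, 78(5):1651--1669, 2012.

\bibitem{NO} G.~Nelson and D.~C. Oppen. Fast decision procedures based on congruence closure. \emph{J. ACM}, 27(2):356--364, 1980.

\bibitem{SS12} M.~Schmidt-Schau{\ss}. Matching of compressed patterns with character-variables. In \emph{RTA}, pages 272--287, 2012.

\bibitem{SS18} M.~Schmidt-Schau{\ss}. Linear pattern matching of compressed terms and polynomial rewriting. \emph{Math. Struct. Comput. Sci.}, 28(8):1415--1450, 2018.

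\bibitem{SSA} M.~Schmidt-Schau{\ss}, D.~Sabel, and A.~Anis. Congruence closure of compressed terms in polynomial time. In \emph{FroCoS}, pages 227--242, 2011.

\end{thebibliography}

\end{document}
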